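\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A counterexample to the Non-Integrable Dvoretzky Theorem]
{An elementary counterexample to the Non-Integrable Dvoretzky Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove the Non-Integrable Dvoretzky Theorem in all dimensions $n\ge3$
by one explicit recursion, without using algebraic topology.
\end{abstract}

\maketitle

\section*{Introduction}

By Dvoretzky's theorem \cite{Dv}, a symmetric convex body in $\R^N$ has a
nearly round central section of a prescribed dimension $n$, provided that $N$
is large. For $n=2$ there is a topological proof, published by V.~Milman
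\cite{Mi} and going back to M.~Gromov. It makes no use of the ambient body: all
it needs is a convex figure in each plane, depending continuously on the plane.
The conjecture that continuity suffices for every $n$ is called the
{\it Non-Integrable Dvoretzky Theorem}. D.~Burago, S.~Ivanov and
S.~Tabachnikov \cite{BIT} refuted it for odd $n\ge3$ and for $n=4$, and
suspected that it fails in the higher even dimensions too. We refer to their
paper for the history of the question, including the work of V.~Makeev, and to
\cite{KM} for recent progress on Dvoretzky's theorem itself.

Let $G(n,N)$ be the Grassmannian of $n$-dimensional subspaces of $\R^N$.
As in \cite{BIT}, two convex bodies that lie in the same space and have the
origin as an interior point are compared by the distance
$$
 d(A,B)=\inf\{\log(b/a):\ a,b>0,\ aA\subseteq B\subseteq bA\}.
$$
In this note we give a short proof of the following statement.

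\begin{theorem}\label{main}
Let $N\ge n\ge3$. There is a continuous family of origin-symmetric convex
bodies $B_V\subset V$, $V\in G(n,N)$, such that the distance from $B_V$ to
every Euclidean ball in $V$ is greater than $1/100$.
\end{theorem}

This contains both Theorem 2 (odd $n$) and Theorem 3 ($n=4$, oriented
subspaces) of \cite{BIT}. In addition, no orientation is needed, the constant
does not depend on $n$, and the even dimensions $n\ge6$ are covered. To our
knowledge, these dimensions have not been treated before.

The argument of \cite{BIT} starts from the equivariant null-homotopic self-maps
of spheres found by E.~Floyd (see \cite{CM}) and by W.-C.~Hsiang and
W.-Y.~Hsiang \cite{HH}. A mapping telescope and obstruction theory give a
section of a bundle of joins, and a lemma on products of polynomials turns it
into a field of polynomials. Dimension four requires a further construction,
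based on the homomorphism $SO(4)\to SO(3)\times SO(3)$ and on a study of
isotropy groups. V.~Dol'nikov and R.~Karasev \cite{DK} point out that for odd
$n$ and oriented subspaces a counterexample with quadratic forms is already in
W.-Y.~Hsiang's book on transformation groups; it also relies on \cite{HH}.

We keep two ideas of \cite{BIT}: to perturb the ball by a non-constant
polynomial, and to produce this polynomial by iterating an equivariant
null-homotopic map. For finite groups, the second idea appears in a general form
in \cite[Lemma 1.3]{AK}. Our map is the identity, turned inside out along a
single orbit. This is a familiar way of changing the degree of an equivariant
map; see \cite[Section 3]{AK} for finite groups. The orbit is chosen so that a
circle of rotations has exactly one fixed point on it, which is the situation
behind the formula $\chi(G/N(T))=1$ for the normalizer of a maximal torus,
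cf.~\cite{HS}. The simplification comes from the observation that the generator
of this circle gives a formula for the null-homotopy. The formula is checked by
taking one scalar product (Section \ref{prep}), and it yields the required
family by a finite recursion (Section \ref{example}).

None of the results just mentioned is used in the proof. Besides linear algebra
and calculus, we need only the nearest point projection to a compact
submanifold and the description of convex bodies by support functions.

\section{Preparations}\label{prep}

Fix $n\ge3$. Let $F$ be the space of those functions on $S^{n-1}$ which have
zero mean and are restrictions of homogeneous polynomials of degree four. With
the $L^2$ scalar product, $F$ is a finite-dimensional Euclidean space, and
$O(n)$ acts on it orthogonally by $(gu)(x)=u(g^{-1}x)$.

Put $m=\lfloor n/2\rfloor$, and let $L_j$, $1\le j\le m$, be the plane spanned
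by the basis vectors $e_{2j-1}$ and $e_{2j}$. On the unit sphere, the polynomial
$$
 P(x)=\sum_{j=1}^m\,(x_{2j-1}^2+x_{2j}^2)^2
$$
does not exceed 1, and it equals 1 exactly on the $m$ disjoint circles
$C_j=L_j\cap S^{n-1}$. Since $n\ge3$, these circles do not cover the sphere, so
$P$ is not constant on it. Subtract from $P$ its mean value and normalize the
result. We obtain a unit vector $p\in F$; denote its orbit under $O(n)$ by $M$.

Let $R_\tau\in O(n)$ rotate each plane $L_j$ through the angle $j\tau$ and, if
$n$ is odd, fix $e_n$. The action of $R_\tau$ on $F$ has the form $e^{\tau D}$,
where $D:F\to F$ is skew-symmetric. An element $u\in F$ is fixed by all
$R_\tau$ if and only if $Du=0$. In particular, $Dp=0$.

\begin{lemma}\label{unique}
The only point of $M$ fixed by all $R_\tau$ is $p$.
\end{lemma}

\begin{proof}
Let $gp$ be such a point, $g\in O(n)$. The function $gp$ attains its maximum
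exactly on the disjoint circles $gC_j$. The rotations $R_\tau$ preserve the
union of these circles and hence, by continuity in $\tau$, each of them. So
every plane $gL_j$ is invariant under the skew-symmetric operator
$J=\frac{d}{d\tau}R_\tau|_{\tau=0}$. A skew-symmetric operator on a plane has
scalar square, therefore $gL_j$ lies in an eigenspace of $J^2$. These
eigenspaces are $L_1,\dots,L_m$ and, for odd $n$, one line. Thus $g$ permutes
the planes $L_j$, and $gp=p$.
\end{proof}

Being an orbit of a compact Lie group, $M$ is a compact smooth submanifold of
$F$. By the tubular neighborhood theorem, there is $r>0$ such that every
$y\in F$ with $\dist(y,M)<r$ has a unique nearest point $\pi(y)\in M$, and this
point depends continuously on $y$. By uniqueness, $\pi$ commutes with the
action of $O(n)$. Set $\lambda(y)=\max\{0,\,1-\dist(y,M)/r\}$ and define
$f:F\to F$ by
$$
 f(\rho y)=\rho\,\bigl(y-2\lambda(y)\pi(y)\bigr),\qquad \rho\ge0,\quad \|y\|=1,
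$$
where $\lambda(y)\pi(y)$ is read as zero if $\lambda(y)=0$. The map $f$ is
continuous and $O(n)$-equivariant.

\begin{lemma}\label{key}
Let $u\in F$ and $t\ge0$. If $f(u)+t(Du-p)=0$, then $u=0$ and $t=0$.
\end{lemma}

\begin{proof}
If $u=0$, then $tp=0$ and we are done. Suppose that $u=\rho y$ with $\rho>0$
and $\|y\|=1$. Then
\begin{equation}\label{zero}
 y+tDy=2\lambda(y)\pi(y)+(t/\rho)\,p.
\end{equation}
Since $D$ is skew-symmetric and $Dp=0$, the vector $Dy$ is orthogonal to $y$
and to $p$. It is also orthogonal to $\pi(y)$ whenever the latter is defined.
Indeed, $M$ lies in the unit sphere, so the function
$\tau\mapsto\langle y,e^{\tau D}\pi(y)\rangle$ has a maximum at $\tau=0$, and
its derivative there is $-\langle Dy,\pi(y)\rangle$. Taking the scalar product
of \eqref{zero} with $Dy$, we get $tDy=0$.

If $t=0$, then \eqref{zero} reads $y=2\lambda(y)\pi(y)$. If $t>0$, then $y$ is
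fixed by all $R_\tau$. So is $\pi(y)$, if it is defined, and then $\pi(y)=p$ by
Lemma \ref{unique}. Hence in this case $y=(2\lambda(y)+t/\rho)\,p$.

In both cases $y=cq$, where $q\in M$ and $c\ge2\lambda(y)\ge0$. As $y$ and $q$
are unit vectors, $c=1$ and $y\in M$. But then $\lambda(y)=1$ and $c\ge2$, which
is impossible.
\end{proof}

\section{The counterexample}\label{example}

For $V\in G(n,N)$, let $F(V)$ be the space of quartics with zero mean on the
unit sphere of $V$, defined in the same way as $F$. These spaces form a
Euclidean vector bundle over $G(n,N)$. An orthonormal basis of $V$ identifies
$F(V)$ with $F$, and so transfers $f$, $D$ and $p$ to $F(V)$. By equivariance,
the transferred map $f$ is the same for all bases. It is therefore a continuous
fiber-preserving self-map of the whole bundle, which we still denote by $f$.

\begin{proposition}\label{section}
The bundle with fibers $F(V)$ has a continuous section without zeros.
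\end{proposition}

\begin{proof}
List the $n$-element subsets of $\{1,\dots,N\}$ as $I_1,\dots,I_K$. Project the
basis vectors $e_i\in\R^N$, $i\in I_k$, orthogonally to $V$, and let
$\phi_k(V)\ge0$ be the Gram determinant of the projections. The projections of
all $N$ basis vectors span $V$, so the continuous functions
$\phi_1,\dots,\phi_K$ have no common zero. On the open set where $\phi_k>0$, the
Gram--Schmidt process turns our $n$ projections into an orthonormal basis of $V$
that varies continuously. Let $D_k$ and $p_k$ be the copies of $D$ and $p$
given by this basis.

Define sections $s_0,\dots,s_K$ by
\begin{equation}\label{recursion}
 s_0=0,\qquad s_k=f(s_{k-1})+\phi_k\cdot(D_ks_{k-1}-p_k),
\end{equation}
the last term being zero where $\phi_k=0$. The norms of $D_k$ and $p_k$ are
constant, so all these sections are continuous.

If $s_k(V)=0$, then $s_{k-1}(V)=0$ and $\phi_k(V)=0$. This is Lemma \ref{key}
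with $t=\phi_k(V)$, applied in the above basis if $t>0$ and in any orthonormal
basis if $t=0$. By induction, a zero of $s_K$ would be a common zero of
$\phi_1,\dots,\phi_K$. Hence $s_K$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide the function $s_K(V)$ by the maximum of its absolute value, call the
result $w=w_V$, and put $h=1+w/50$. On any great circle of the unit sphere of
$V$, parametrized by arc length, we have
$$
 w(\theta)=c_0+c_2\cos(2\theta-\theta_2)+c_4\cos(4\theta-\theta_4).
$$
Since $|w|\le1$, the Fourier coefficients satisfy $|c_2|,|c_4|\le2$. Thus
$|w''|\le40$ and $h+h''\ge1-41/50>0$. This means that the positively
homogeneous extension of $h$ of degree one is convex on every plane through the
origin, and hence on $V$. Such a function is the support function of a compact
convex set $B_V\subset V$, see \cite[Theorem 1.7.1]{Sc}. As $h$ is even and
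positive, $B_V$ is an origin-symmetric convex body. It depends continuously on
$V$ because $h$ does.

The distance from $B_V$ to any ball centered at the origin equals
$\log(\max h/\min h)$. The function $w$ has zero mean, so it vanishes somewhere,
and it also takes one of the values $\pm1$. Therefore this distance is at least
$\log(51/50)>1/100$. A ball $A$ with another center is no closer to $B_V$,
because the inclusions $aA\subseteq B_V\subseteq bA$ remain true when $A$ is
replaced by the centered ball $\frac12(A-A)$.
\end{proof}

\begin{remark}
The bodies $B_V$ are also separated from all ellipsoids, by a constant
independent of $n$ and $N$. Take a great circle through a zero of $w$ and a
point where $|w|=1$. The orthogonal projection to its plane takes ellipsoids to
ellipses, does not increase $d$, and restricts support functions to the circle.
The $\pi$-periodic trigonometric polynomials $w$ of degree at most 4 that have a
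zero and satisfy $\max|w|=1$ form a compact set. For each of them,
$(1+w/50)^2$ has degree at least 4, whereas the squared support function of a
centered ellipse has degree at most 2. So none of the corresponding figures is
an ellipse. By compactness, their Banach--Mazur distances to the disc stay away
from the minimal value.
\end{remark}

\begin{remark}
Proposition \ref{section} also shows that the conjecture on fields of
polynomials discussed in \cite[Conjecture 1]{DK} fails for all $n\ge3$ and all
even degrees $\ell\ge4$. Indeed, view $s_K(V)$ as a quartic form on $V$; its
product with $|x|^{\ell-4}$ is never a multiple of $|x|^\ell$. Quartics cannot
be replaced by quadratic forms in our construction: by \cite[Theorem 2]{DK}, if
$n$ is twice a prime power and $N$ is large, then every continuous field of
quadratic forms over $G(n,N)$ is proportional to $|x|^2$ on some subspace.
\end{remark}

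\end{document}
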